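\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\ls}{\lesssim}
\newcommand{\dt}{\partial_t}
\newcommand{\na}{\nabla_\ast}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\title[Continuously stratified viscous surface waves]{The viscous surface wave problem with continuous stratification: global well-posedness and sharp decay}
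\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a horizontally periodic layer of viscous incompressible fluid in three dimensions. The layer has a no-slip bottom and a free upper surface without surface tension, and its density is non-diffusive and decreases continuously with height. We prove that small perturbations of any such equilibrium give global solutions, which converge to the hydrostatic rearrangement of the initial state. The initial density is assumed constant on the surface and constant to first order on the bottom; these conditions are necessary for convergence in $C^1$. The density perturbation decays in $L^2$ like $t^{-5/8}$. Unless an explicit surface trace of the data is quadratically small, this rate is attained, however smooth the data are. For layers of constant density, in contrast, the decay is almost exponential. The proof is a two-tier energy method in coordinates that flatten all level surfaces of the density.
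\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem in Eulerian coordinates}

This paper concerns surface and internal waves in a viscous fluid whose density varies continuously with depth. The fluid fills
\[
\Omega(t)=\{y=(y',y_3)\in \mathrm T^2\times\mathbb R : -1<y_3<\eta(t,y')\},\qquad \mathrm T^2=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z).
\]
Its density $\rho$, velocity $\bu$ and pressure $P$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\dt\rho+\bu\cdot\nabla\rho=0,\qquad \dv\bu=0&\text{in }\Omega(t),\\
\rho(\dt\bu+\bu\cdot\nabla\bu)+\nabla P=\mu\Delta\bu-g\rho e_3&\text{in }\Omega(t),\\
(PI-\mu\bD\bu)\nu=P_{\rm atm}\nu,\qquad \dt\eta=\bu_3-\bu_\ast\cdot\na\eta&\text{on }\{y_3=\eta\},\\
\bu=0&\text{on }\{y_3=-1\}.
\end{cases}
\end{equation}
Here $\mu,g>0$ and $P_{\rm atm}$ are constants, $\nu$ is the unit normal, and $\bD\bu=\nabla\bu+\nabla\bu^T$. An asterisk marks horizontal components and horizontal derivatives. The mean of $\eta$ is conserved, and after a translation and a scaling we may take it to be zero.

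Every density profile depending only on $y_3$ gives an equilibrium with $\bu=0$ and $\eta=0$. We ask whether the positive, strictly decreasing profiles are stable. The initial density is assumed to satisfy
\begin{equation}\label{walls}
\rho_0\text{ is constant on }\{y_3=\eta_0\},\qquad \rho_0\text{ and }\partial_3\rho_0\text{ are constant on }\{y_3=-1\}.
\end{equation}
Without \eqref{walls} a solution cannot approach an equilibrium in $C^1$. Indeed, the oscillation of $\rho$ over each of the two boundaries is conserved. If $\rho$ is constant on the bottom, then also $\dt\partial_3\rho=-\partial_3\bu_3\,\partial_3\rho=0$ there.

\subsection{Reformulation via an isopycnal flattening}

\subsubsection{The coordinate transformation}
Let $\Omega=\mathrm T^2\times(-1,0)$, with top $\Sigma=\{x_3=0\}$ and bottom $\Sigma_b=\{x_3=-1\}$. If $\partial_3\rho_0<0$ and \eqref{walls} holds, the level surfaces of $\rho_0$ are graphs over $\mathrm T^2$. We label each one by its mean height $x_3\in[-1,0]$, and let $\varrho(x_3)$ be the density on it. Thus $\varrho$ is the decreasing rearrangement of $\rho_0$. We look for a solution of the form
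\[
\rho\circ\Phi=\varrho(x_3),\qquad \Phi(t,x)=(x',x_3+h(t,x)),\qquad \eta=h|_\Sigma .
\]
We call a function $w$ on $\Omega$ \emph{clamped} if
\[
w=\partial_3w=0\text{ on }\Sigma_b,\qquad \int_{\mathrm T^2}w(x',x_3)\,dx'=0\text{ for all }x_3 .
\]
The choice of labels and \eqref{walls} say that $h_0=h(0)$ is clamped.

\subsubsection{Geometric form}
Set $J=1+\partial_3h$, $\cN=(-\na h,1)$ and $\nabla_\cA f=\nabla f-J^{-1}\partial_3f\,\nabla h$. The operators $\dv_\cA$, $\Delta_\cA$, $\bD_\cA$ are formed with $\nabla_\cA$ in place of $\nabla$. Define
\[
u=\bu\circ\Phi,\qquad P\circ\Phi=P_{\rm atm}+g\int_{x_3}^0\varrho-g\varrho h+q,\qquad b=-g\varrho',\qquad b_0=g\varrho(0).
\]
The density equation becomes $\dt h=u\cdot\cN$, and the material derivative then becomes $D_t=\dt+u_\ast\cdot\na$. We have $\nabla\Phi^TX=X+X_3\nabla h$ and $\nabla\Phi^T(\nabla P+g\rho e_3)\circ\Phi=\nabla q+bhe_3$. Hence \eqref{euler} takes the form
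\begin{equation}\label{geo}
\begin{cases}
\nabla\Phi^T(\varrho D_tu-\mu\Delta_\cA u)+\nabla q+bhe_3=0&\text{in }\Omega,\\
\dv_\cA u=0,\qquad \dt h+u_\ast\cdot\na h=u_3&\text{in }\Omega,\\
(qI-\mu\bD_\cA u)\cN=b_0h\cN&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b .
\end{cases}
\end{equation}

\subsubsection{Perturbed form}
Following Beale \cite{B2}, we also use the field
\begin{equation}\label{vdef}
v=(Ju_\ast,\,u\cdot\cN)=u-R,\qquad R=(-\partial_3h\,u_\ast,\ u_\ast\cdot\na h).
\end{equation}
It satisfies $\dv v=J\dv_\cA u$ and $\dt h=v_3$. In particular, $h$ remains clamped. Note that
\begin{equation}\label{divR}
\dv R=\na h\cdot\partial_3u_\ast-\partial_3h\,\dv_\ast u_\ast
\end{equation}
contains no second derivatives of $h$.

With $S(q,u)=qI-\mu\bD u$, and for $|\nabla h|$ small, \eqref{geo} is equivalent to
\begin{equation}\label{pert}
\begin{cases}
\varrho\dt u+\dv S(q,u)+bhe_3=G^1&\text{in }\Omega,\\
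\dv u=\dv R,\qquad \dt h=u_3-R_3&\text{in }\Omega,\\
S(q,u)e_3=b_0he_3+G^2&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b .
\end{cases}
\end{equation}
Here
\[
G^1=-\varrho u_\ast\cdot\na u+\mu(\Delta_\cA-\Delta)u-(\varrho D_tu_3-\mu\Delta_\cA u_3)\nabla h-\mu\nabla\dv R .
\]
Let $B$ and $K$ stand for tensor-valued functions that are analytic near the origin, with $B(0)=0$. Then $G^1$ is a sum of terms
\begin{equation}\label{G1}
B(\nabla h)\nabla^2u,\qquad \varrho B(\nabla h)\dt u,\qquad K(\nabla h)\nabla^2h\,\nabla u,\qquad \varrho K(\nabla h)u\,\nabla u .
\end{equation}
The boundary term can be written with horizontal derivatives of $u$ only:
\begin{equation}\label{G2}
G^2=B(\nabla h)\na u .
\end{equation}

To see \eqref{G2}, consider on $\Sigma$ the equation $\dv_\cA u=0$ and the two tangential stress conditions. These are three linear equations for $\partial_3u$. When $\nabla h=0$ they read $\partial_3u_3=-\dv_\ast u_\ast$ and $\partial_3u_\ast=-\na u_3$. For small $\nabla h$ they are therefore equivalent to an identity $\partial_3u=K(\nabla h)\na u$. The normal stress condition then expresses $q-b_0h$ in the same way. Substitution into $S(q,u)e_3-b_0he_3$ gives \eqref{G2}. Conversely, the boundary condition in \eqref{pert} determines $\partial_3u_\ast$, the divergence condition determines $\partial_3u_3$, and then $q$ is determined, so the two formulations agree. We use \eqref{G2} to define $G^2$ in all of $\Omega$.

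\subsection{Some previous work}

The theory of viscous surface waves of constant density begins with Beale, who proved local well-posedness \cite{B1} and, with surface tension, global well-posedness \cite{B2}. Without surface tension, Hataya \cite{H} obtained algebraically decaying periodic solutions. Guo and Tice \cite{GTp,GTi} introduced the two-tier energy method and proved almost exponential decay in the periodic case. Further developments for the infinite layer are due to Gui \cite{Gui} and Wang \cite{W}.

Wang, Tice and Kim \cite{WTK} treated two layers of different constant densities, and again found almost exponential decay when there is no surface tension. Compressible versions were studied by Jang, Tice and Wang \cite{JTW}, Gui and Zhang \cite{GZ}, and Sun and Wang \cite{SW}. In the barotropic model the density is tied to the pressure, so no stratification is carried by the flow inside a layer.

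Continuous stratification without diffusion has been studied mainly between rigid walls. For the Boussinesq system with stress-free walls, see Doering, Wu, Zhao and Zheng \cite{DWZZ}, Dong and Sun \cite{DS}, and Jang and Kim \cite{JK}. For no-slip walls, Dalibard, Guillod and Leblond \cite{DGL} proved asymptotic stability for the two-dimensional Stokes-transport system. They assumed the bottom condition of \eqref{walls} on both walls, obtained the rate $t^{-1}$, and discovered boundary layers of width $t^{-1/4}$. Park lowered the regularity in their theorem \cite{P1} and treated the two-dimensional Boussinesq system with no-slip walls \cite{P2}. Isopycnal coordinates are classical in oceanography; see \cite{BD} for their use in an analysis of a model with isopycnal diffusivity.

To our knowledge, no global stability result was available for \eqref{euler} near a continuously stratified equilibrium. The purpose of this paper is to prove one and to find the exact rate of decay.

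\section{Main results}

\subsection{Notation}

Let $\Lambda=(1-\Delta_\ast)^{1/2}$, with symbol $\Lambda_k=(1+|k|^2)^{1/2}$, and let $\hat f(k,x_3)$ be the horizontal Fourier coefficients of $f$. We write
\[
\|f\|_{j,s}=\|\Lambda^sf\|_{H^j(\Omega)},\qquad \|f\|_j=\|f\|_{j,0},\qquad
\|f\|_{L^p,s}^2=\sum_k\Lambda_k^{2s}\|\hat f(k,\cdot)\|_{L^p(-1,0)}^2 .
\]
The space with norm $\|\cdot\|_{j,s}$ is $H^{j,s}$, and $|f|_s$ is the $H^s$ norm of the trace of $f$ on $\Sigma$. We abbreviate
\[
W_s(u)=\|u\|_{2,s}+\|\dt u\|_{0,s},\qquad \jt=1+t .
\]
For a function $f\ge0$ on $[0,T]$ and $r<3/2$, put
\[
[f]_r=\sup_{0\le t\le T}\jt^{r-3/2}\Big(\int_0^t\langle s\rangle^2f(s)^2\,ds\Big)^{1/2}.
\]
A bound on $[f]_r$ says that $f$ is of size $t^{-r}$ on average over dyadic intervals; see Lemma \ref{time}.

Throughout, $\varrho\in C^1([-1,0])$, $\varrho>0$, $\varrho'<0$, and $n\ge600$ is a fixed integer. Constants may depend on $n,\mu,g,L_1,L_2$ and on positive upper and lower bounds for $\varrho$ and $-\varrho'$. They do not depend on $T$ or the data unless we say so. A \emph{solution} on $[0,T]$ is a triple satisfying \eqref{geo} with
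\[
h\in C([0,T];H^{2,n}\cap H^{3,n-1}),\qquad W_n(u)\in L^2(0,T),\qquad q\in L^2(0,T;H^{1,n}).
\]

\subsection{Main theorems}

\begin{theorem}\label{main}
There is $\eps_0>0$ with the following property. Let $h_0\in H^{3,n}$ be clamped. Let $u_0\in H^{1,n}$ vanish on $\Sigma_b$ and satisfy $\dv_{\cA}u_0=0$, with $\cA$ determined by $h_0$. If
\[
\eps:=\|h_0\|_{3,n}+\|u_0\|_{1,n}\le\eps_0,
\]
then \eqref{geo} has a unique solution on $[0,\infty)$ with these data. For all $t\ge0$,
\begin{gather}
\|h(t)\|_{0,4}+|\eta(t)|_4+\|u(t)\|_{0,4}\ls\eps\jt^{-5/8},\qquad \int_t^\infty\|u\|_{1,4}^2\ls\eps^2\jt^{-5/4},\label{dec1}\\
\|h(t)\|_{C^1(\bar\Omega)}\ls\eps\jt^{-1/4},\qquad \|h(t)\|_{3,4}\ls\eps\jt^{1/8}.\label{dec2}
\end{gather}
\end{theorem}

\begin{theorem}\label{sharp}
There is $C_1>0$ such that, if in addition $\Gamma_0:=|(\partial_3^2-\Delta_\ast)h_0|_0>C_1\eps^2$, then for all $t\ge0$
\[
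\|h(t)\|_0\gtrsim\Gamma_0^{6}\eps^{-5}\jt^{-5/8},\qquad \|h(t)\|_3\gtrsim\Gamma_0^{6/5}\eps^{-1/5}\jt^{1/8}.
\]
\end{theorem}

\begin{remark}
The map $\Phi(t)$ is a $C^1$ diffeomorphism, so we obtain a global solution of \eqref{euler}. Extend $\varrho$ affinely to $y_3>0$. Then $\|\rho(t)-\varrho\|_{L^2(\Omega(t))}$ is comparable to $\|h(t)\|_0$, and $\rho(t)-\varrho\to0$ in $C^1$.

Suppose that $(\rho_0,\bu_0,\eta_0)$ satisfies \eqref{walls} and is close enough in $C^{n+3}$ to a smooth equilibrium whose profile is positive with negative derivative. The implicit function theorem then shows that Theorem \ref{main} applies. For such data, \eqref{walls} is therefore necessary and sufficient for $C^1$ convergence to an equilibrium. We make no claim about weaker forms of convergence when \eqref{walls} fails.
\end{remark}

\begin{remark}
Theorem \ref{sharp} applies to all sufficiently small multiples of a fixed $h_0$ with $\Gamma_0\neq0$, released from rest. An example is $h_0=x_3^2(1+x_3)^2\cos(x_1/L_1)$. Extra smoothness therefore does not improve the rate, unlike in \cite{GTp,WTK}.
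\end{remark}

\begin{remark}
No compatibility condition on the initial stress is needed. Data independent of $x_2$, with $u_{0,2}=0$, give the two-dimensional result. The number $n$ counts horizontal derivatives only, and we have not tried to reduce it.
\end{remark}

We now outline the proof. Its framework comes from \cite{GTp,WTK}. A low tier of norms decays, a high tier is allowed to grow, and each is used to control the other. From \cite{WTK} we take the plan of flattening all density interfaces at once. We also take its main elliptic device: horizontal derivatives control the velocity on a flat boundary, after which the Dirichlet Stokes problem gives the normal derivatives. Three new issues arise.

First, the stress-free condition nearly conserves $(\partial_3^2-\Delta_\ast)h$ on $\Sigma$, while $h$ tends to zero. This forces a layer under the surface, of the width $t^{-1/4}$ found in \cite{DGL} and of amplitude $t^{-1/2}$. Its $L^2$ norm is $t^{-5/8}$. Normal derivatives of high order must grow, so our high tier contains many horizontal derivatives and at most three normal ones.

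Second, the layer has $|\nabla u|\sim t^{-1}$. The time integrability of $\|\nabla u\|_{L^\infty}$, on which \cite{GTp,WTK} rely, is thus not available. We show that the high tier closes with coefficients of size $\eps/t$, at the price of polynomial growth with an exponent independent of $n$. This requires the exact rates in the low tier.

Third, those exact rates must survive the loss of horizontal derivatives in the low tier. In isopycnal coordinates all coefficients of the nonlinear terms decay, and these terms have a positive power of $t$ to spare. For large $n$, interpolation between the tiers costs less than this margin.

\subsection{Plan of paper}
Section \ref{sec-lin} treats the linear problems. Section \ref{sec-nl} contains the nonlinear estimates, the local theory, the two tiers, and the proofs of the theorems. Appendix \ref{app} collects analytic tools.

\section{The linear problems}\label{sec-lin}

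Let $V=\{\varphi\in H^1(\Omega;\mathbb R^3):\dv\varphi=0,\ \varphi|_{\Sigma_b}=0\}$ and
\[
\fm(u,\varphi)=\int_\Omega\varrho\,u\cdot\varphi,\qquad \fa(u,\varphi)=\frac\mu2\int_\Omega\bD u:\bD\varphi,\qquad \fp(h,w)=\int_\Omega bhw+b_0\int_\Sigma hw .
\]
We write $\fa(u)=\fa(u,u)$, and similarly for $\fm$ and $\fp$. By Korn's inequality \cite[Lemma 2.7]{B1}, $\fa(\varphi)\gtrsim\|\varphi\|_1^2$ on $V$. All linear problems below commute with $\Lambda$, so each estimate also holds with horizontal derivatives added.

If $\varphi\in V$, then $\varphi_3$ is clamped, and the equation $\partial_3\varphi_3=-\dv_\ast\varphi_\ast$ gives
\begin{equation}\label{vert}
\|\varphi_3\|_{j+1,s}\ls\|\varphi\|_{j,s+1}.
\end{equation}
Conversely, a clamped $w$ is the third component of
\begin{equation}\label{xi}
\xi[w]=(-\na\Delta_\ast^{-1}\partial_3w,\ w)\in V,\qquad \|\xi[w]\|_1\ls\|w\|_{2,-1}.
\end{equation}

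\subsection{The stationary Stokes problem}
For $h\in H^1$, define $U=U[h]\in V$ by
\begin{equation}\label{Udef}
\fa(U,\varphi)=-\fp(h,\varphi_3)\quad\text{for all }\varphi\in V .
\end{equation}
By Lemma \ref{stokes}, $U\in H^2$ and there is a pressure $\pi$ with $\dv S(\pi,U)=-bhe_3$ in $\Omega$ and $S(\pi,U)e_3=b_0he_3$ on $\Sigma$.

\begin{lemma}\label{lemU}
For clamped $w$,
\begin{gather}
\|U\|_1\ls\fp(h)^{1/2}\ls\|h\|_1,\qquad |\fp(h,w)|\ls\|U\|_1\|w\|_{2,-1},\label{U1}\\
\|U\|_2\ls\|U\|_{1,1}+\|U\|_{1,1}^{1/2}\|h\|_{0,1}^{1/2}.\label{U2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{U1}, take $\varphi=U$ and $\varphi=\xi[w]$ in \eqref{Udef}.

For \eqref{U2} we use the device of \cite{WTK}. Write $U=U^a+U^b$, where $U^a$ solves the Stokes system with force $-bhe_3$ and zero Dirichlet data. Then $U^b$ solves the unforced system with the boundary values of $U$. Since $\Sigma$ is flat, Lemma \ref{stokes} gives
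\[
\|U^b\|_2\ls|U|_{3/2}\ls\|U\|_{1,1},\qquad\text{and hence}\qquad \|U^a\|_1\ls\|U\|_{1,1}.
\]
Let $\Delta\phi=bh$, with $\phi=0$ on $\partial\Omega$. Then
\[
bhe_3=\nabla\partial_3\phi+(-\na\partial_3\phi,\ \Delta_\ast\phi).
\]
The gradient goes into the pressure. The last vector has $H^1$ norm $\ls\|\na\phi\|_2\ls\|h\|_{0,1}$. Thus $\|U^a\|_3\ls\|h\|_{0,1}$, and \eqref{U2} follows by interpolation.
\end{proof}

\subsection{The time-dependent Stokes problem}
Let $A$ be the positive self-adjoint operator defined by $\fa$ on the $L^2$ closure of $V$, with inner product $\fm$. Consider the problem $\fm(\dt u,\varphi)+\fa(u,\varphi)=\int f\cdot\varphi$ for $\varphi\in V$, with $u(0)\in V$. The spectral theorem for $A$ and Lemma \ref{stokes} give a unique solution, and uniformly in $T>0$,
\begin{equation}\label{hom}
\|W_0(u)\|_{L^2(0,T)}\ls\|u(0)\|_1+\|f\|_{L^2(0,T;L^2)} .
\end{equation}

Now consider, with $G^1,R,G^2$ given and $R=0$ on $\Sigma_b$,
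\begin{equation}\label{inh}
\begin{cases}
\varrho\dt u+\dv S(q,u)=G^1,\qquad \dv u=\dv R&\text{in }\Omega,\\
S(q,u)e_3=G^2\text{ on }\Sigma,\qquad u=0\text{ on }\Sigma_b,\qquad u(0)=u_0 .
\end{cases}
\end{equation}
We measure the data by
\[
Z_s=\|G^1\|_{0,s}+\|R\|_{1,s}+\|\dv R\|_{1,s}+\|\dt R\|_{0,s}+\|G^2\|_{1,s}+\|\dt G^2\|_{0,s-1}.
\]

\begin{lemma}\label{maxreg}
Let $T\ge1$ and $Z_0\in L^2(0,T)$. Let $u_0\in H^1$ vanish on $\Sigma_b$ and satisfy $\dv u_0=\dv R(0)$. Then \eqref{inh} has a unique solution, $q\in L^2(0,T;H^1)$, and for $r<3/2$,
\[
\|W_0(u)\|_{L^2(0,T)}\ls\|u_0\|_1+\|Z_0\|_{L^2(0,T)},\qquad [W_0(u)]_r\ls\|u_0\|_1+[Z_0]_r .
\]
\end{lemma}

\begin{proof}
Extend $R$ and $G^2$ to $t\in\mathbb R$ by reflection and a cutoff. The cost is uniform because $T\ge1$.

\emph{Step 1. The divergence.} Let $|D|=(-\Delta_\ast)^{1/2}$, and define $z$ by
\[
(\partial_3+|D|)z_3=\dv R,\qquad z_3|_{\Sigma_b}=0,\qquad z_\ast=-|D|^{-1}\na z_3,
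\]
where $z_\ast$ has zero horizontal mean. Then $\dv z=\dv R$ and $z=0$ on $\Sigma_b$. Solving the ODE in each Fourier mode gives $\|z\|_2\ls\|\dv R\|_1$. The identity $(\partial_3+|D|)(z_3-R_3)=\dv_\ast R_\ast-|D|R_3$ gives $\|z\|_0\ls\|R\|_0$, and likewise for the time derivatives. So $W_0(z)\ls Z_0$.

\emph{Step 2. The stress.} Put $\psi=G^2+\mu\bD z\,e_3$. Let a tilde denote the Fourier transform in time, with variable $\tau$, and let $\sigma=1+|\tau|$. The inequality $|f|_0^2\ls\|f\|_0\|f\|_1$ and interpolation give
\[
\sigma^{1/4}|\tilde\psi|_0\ls(\sigma\|\tilde G^2\|_{0,-1})^{1/4}\|\tilde G^2\|_1^{3/4}+(\sigma\|\tilde z\|_0)^{1/4}\|\tilde z\|_2^{3/4}.
\]
Hence $\sigma^{1/4}|\tilde\psi|_0+|\tilde\psi|_{1/2}$ is bounded in $L^2(d\tau)$ by $C\|Z_0\|_{L^2}$.

By the Lax--Milgram theorem there is $\tilde y$ in the complexification of $V$ with
\[
i\tau\,\fm(\tilde y,\bar\varphi)+\fa(\tilde y,\bar\varphi)=-\int_\Sigma\tilde\psi\cdot\bar\varphi\quad\text{for all }\varphi .
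\]
Take $\varphi=\tilde y$ and put $X^2=\sigma\|\tilde y\|_0^2+\|\tilde y\|_1^2$. Then $X^2\ls|\tilde\psi|_0\,\sigma^{-1/4}X$, so $\sigma\|\tilde y\|_0\ls\sigma^{1/4}|\tilde\psi|_0$. Lemma \ref{stokes} now bounds $\|\tilde y\|_2$ and the pressure. Thus $\|W_0(y)\|_{L^2(\mathbb R)}\ls\|Z_0\|_{L^2}$.

\emph{Step 3. Conclusion.} The difference $u-y-z$ has to solve the problem in \eqref{hom}, with force $G^1-\varrho\dt z+\mu\dv\bD z$ and initial value $u_0-y(0)-z(0)\in V$. This gives existence, uniqueness and the first estimate.

Apply that estimate to $(t_0+t)u$ on $[0,T']$, for $1\le T'\le T$. The extra force $\varrho u$ is absorbed if the constant $t_0$ is large. We get $\|\jt W_0(u)\|_{L^2(0,T')}\ls\|u_0\|_1+\|\jt Z_0\|_{L^2(0,T')}$, which implies the second estimate.
\end{proof}

\subsection{Decay for the linearized problem}
The linearized system with a source $w$ is
\begin{equation}\label{lin}
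\begin{cases}
\fm(\dt u,\varphi)+\fa(u,\varphi)+\fp(h,\varphi_3)=0\quad\text{for all }\varphi\in V,\\
\dt h=u_3+w,\qquad u(t)\in V,\qquad u(0)=0,\qquad h(0)=h_0 .
\end{cases}
\end{equation}
For $\varphi\in V$ we have $\fp(h,\varphi_3)=\int_\Omega(bhe_3+b_0\nabla h)\cdot\varphi$. By \eqref{hom}, the system is therefore a linear Volterra equation for $h$ in $H^1$. It has a unique solution, and
\begin{equation}\label{volt}
\|W_0(u)\|_{L^2(0,T)}+\sup_{[0,T]}\|h\|_1\le C(T)\big(\|h_0\|_1+\|w\|_{L^1(0,T;H^1)}\big).
\end{equation}
Write $\mathcal S(t)h_0=(h,u)(t)$ for the solution with $w=0$. In general the solution is
\begin{equation}\label{duh}
\mathcal S(t)h_0+\int_0^t\mathcal S(t-s)w(s)\,ds .
\end{equation}

\begin{proposition}\label{lindec}
Let $h_0$ be clamped, $(h,u)=\mathcal S(t)h_0$ and $E=\fm(u)+\fp(h)$. Then
\[
E(t)^{1/2}\ls\jt^{-5/8}\|h_0\|_{2,6}^{1/2}\|h_0\|_{3,6}^{1/2}.
\]
\end{proposition}

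\begin{proof}
For any data we have $E'=-2\fa(u)$, so $E(t)\le\fp(h_0)$. We may therefore assume $t\ge1$.

\emph{Step 1. Data with no surface layer.} Suppose that $h_0\in H^4$ is clamped and $(\partial_3^2-\Delta_\ast)h_0=0$ on $\Sigma$. We claim that
\begin{equation}\label{fast}
E(t)\ls t^{-2}\|h_0\|_4^2 .
\end{equation}
The field $\xi_0=\xi[h_0]$ has zero tangential stress on $\Sigma$. Moreover $\Delta\xi_{0,\ast}=\na\pi$, where $\pi=-\Delta_\ast^{-1}\partial_3\Delta h_0$. For $\varphi\in V$, integration by parts and $\dv_\ast\varphi_\ast=-\partial_3\varphi_3$ give
\[
\fa(\xi_0,\varphi)=\mu\int_\Omega(\partial_3\pi-\Delta h_0)\varphi_3+\mu\int_\Sigma(2\partial_3h_0-\pi)\varphi_3 .
\]
Regard $\fp$ as an inner product on $L^2(\Omega)\times L^2(\Sigma)$. The last formula says that $\fa(\xi_0,\varphi)=-\fp(H_0,\varphi_3)$ for a pair $H_0$ with $\fp(H_0)\ls\|h_0\|_4^2$.

Let $\xi=\xi_0+\int_0^tu$ and $H=H_0+\int_0^th$, so that $\xi_3=h$. Integrating \eqref{lin} in time gives $\fm(u,\varphi)+\fa(\xi,\varphi)+\fp(H,\varphi_3)=0$. With $\varphi=\xi$ this becomes
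\[
\frac d{dt}\big(\fm(\xi)+\fp(H)\big)=-2\fa(\xi),\qquad\text{so}\qquad \int_0^\infty\fa(\xi)\ls\|h_0\|_4^2 .
\]
Next let $I=\fa(\xi)+2\fm(u,\xi)+ME$, with $M$ a large constant. Then $0\le I\ls\fa(\xi)+E$. Taking $\varphi=\xi$ in \eqref{lin} gives
\[
I'=-2\fp(h)+2\fm(u)-2M\fa(u)\le-2E .
\]
It follows that $\int_0^\infty E\ls\|h_0\|_4^2$, and then $\int_0^\infty I\ls\|h_0\|_4^2$. Since $E$ is nonincreasing,
\[
t^2E(t)\le2\int_0^tsE\,ds\le-\int_0^tsI'\,ds\le\int_0^tI\,ds .
\]
This proves \eqref{fast}.

\emph{Step 2. Splitting of general data.} Let $\lambda=t^{-1/4}$. Fix $k\ne0$, and let $f=\hat h_0(k,\cdot)$ and $M_k=\|f\|_{H^2}^{1/2}\|f\|_{H^3}^{1/2}$. Extend $f$ to $\mathbb R$ with comparable $H^2$ and $H^3$ norms. Let $f^\lambda$ be its Fourier truncation to frequencies at most $1/\lambda$. Since $\|f\|_{H^{5/2}}\ls M_k$,
\[
\|f-f^\lambda\|_{L^2}\ls\lambda^{5/2}M_k,\qquad \|f^\lambda\|_{H^4}\ls\lambda^{-3/2}M_k,\qquad \|\partial^j(f-f^\lambda)\|_{L^\infty}\ls\lambda^{2-j}M_k\quad(j=0,1).
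\]
Agmon's inequality also gives $\|\partial^2f^\lambda\|_{L^\infty}\ls M_k$.

We modify $f^\lambda$ to a function $F$ satisfying
\[
F(-1)=F'(-1)=0,\qquad F(0)=f(0),\qquad F''(0)=-|k|^2f(0).
\]
To do so we add four terms $c\lambda^2\chi(d/\lambda)$. Here $d$ is the distance to the relevant endpoint, and $\chi\in C_c^\infty([0,1/2))$ equals $1$, $y$ or $y^2/2$ near $y=0$. The bounds above give $|c|\ls\Lambda_k^2M_k$. Each term has $L^2$ norm $\ls|c|\lambda^{5/2}$ and $H^4$ norm $\ls|c|\lambda^{-3/2}$.

Summing over $k$, we obtain a function $h_0^\lambda$ to which Step 1 applies and which equals $h_0$ on $\Sigma$. With $\mathcal M=\|h_0\|_{2,6}^{1/2}\|h_0\|_{3,6}^{1/2}$, it satisfies
\[
\fp(h_0-h_0^\lambda)^{1/2}\ls\lambda^{5/2}\mathcal M,\qquad \|h_0^\lambda\|_4\ls\lambda^{-3/2}\mathcal M .
\]
By linearity, $E(t)^{1/2}\ls(\lambda^{5/2}+t^{-1}\lambda^{-3/2})\mathcal M=2t^{-5/8}\mathcal M$.
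\end{proof}

\section{The nonlinear problem: Proof of Theorems \ref{main} and \ref{sharp}}\label{sec-nl}

\subsection{Nonlinear estimates}
From now on $R,G^1,G^2$ are the functions of $(h,u)$ in \eqref{vdef}--\eqref{G2}, and $W_s=W_s(u)$. Define
\begin{multline}\label{Q}
Q_s=\|\nabla h\|_{L^\infty,3}W_s+\|\nabla h\|_{L^\infty,s}W_3\\
+\|h\|_{2,3}\|\nabla u\|_{L^\infty,s}+\|h\|_{2,s}\|\nabla u\|_{L^\infty,3}+\|u\|_{1,3}\|u\|_{1,s}.
\end{multline}

\begin{lemma}\label{nl}
Suppose that $u=0$ on $\Sigma_b$, that $\dt h=u_3-R_3$, and that $\|h\|_{2,3}+\|u\|_{1,3}$ is sufficiently small. Then for $3\le s\le n$,
\begin{equation}\label{nl1}
Z_s\ls Q_s,\qquad \|\dt h\|_{1,s}\ls\|u\|_{1,s}+Q_s,\qquad \frac d{dt}\|h\|_{2,s}\ls\|u_3\|_{2,s}+Q_s .
\end{equation}
If also $\|h\|_{2,13}\ls1$, then
\begin{gather}
\|R\|_{2,13}\ls\|h\|_{3,13}\|u\|_{1,13}+Q_{13},\label{nl2}\\
Z^\flat\ls\|h\|_{1,13}W_{13}+(\|h\|_{2,13}+\|u\|_{1,13})\|u\|_{1,13},\label{nl3}
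\end{gather}
where $Z^\flat=\|G^1\|_{L^1,12}+\|\dt R\|_{L^1,12}+\|R\|_{1,12}+\|G^2\|_{L^\infty,12}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{prod} throughout, together with $\|u\|_{L^\infty,s}\ls\|\nabla u\|_{L^\infty,s}$.

In the first two terms of \eqref{G1}, put $B(\nabla h)$ in $L^\infty(dx_3)$. This gives the first line of \eqref{Q}. In the third term, use $\|K(\nabla h)\nabla^2h\|_{0,s}\ls\|h\|_{2,s}$ and put $\nabla u$ in $L^\infty(dx_3)$. This gives the next two terms of \eqref{Q}. The fourth term of \eqref{G1} is bounded by $\|u\|_{1,3}\|u\|_{1,s}+\|\nabla h\|_{L^\infty,s}\|u\|_{1,3}^2$.

By \eqref{vdef}, \eqref{divR} and \eqref{G2}, the functions $R$, $\dv R$, $G^2$ and their gradients are sums of terms of the first and third types, or of the same terms with fewer derivatives on $u$. In particular $\|\dt h\|_{1,s}\le\|u\|_{1,s}+\|R\|_{1,s}$ has the stated bound. Since $H^{1,3}$ is an algebra, also $\|\dt h\|_{1,3}\ls\|u\|_{1,3}$.

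The time derivatives $\dt R$ and $\dt G^2$ consist of the terms
\[
\nabla h\,\dt u,\quad \nabla\dt h\,u\qquad\text{and}\qquad B(\nabla h)\na\dt u,\quad K(\nabla h)\nabla\dt h\,\na u .
\]
The last two are measured at level $s-1$, which pays for the operator $\na$. The terms containing $\dt u$ are bounded by the first line of \eqref{Q}. The others are bounded by
\[
\|\dt h\|_{1,s}\|u\|_{1,3}+\|\dt h\|_{1,3}\|u\|_{1,s}+\|\nabla h\|_{L^\infty,s}\|u\|_{1,3}^2\ls Q_s .
\]
The last inequality in \eqref{nl1} is Lemma \ref{transport}.

In \eqref{nl2} the only new term is $\nabla^3h\,u$. For \eqref{nl3}, estimate $G^1$ and $\dt R$ with both principal factors in $L^2(dx_3)$, using $\|\dt h\|_{1,13}\ls\|u\|_{1,13}$. The remaining two terms of $Z^\flat$ are $\ls\|h\|_{2,13}\|u\|_{1,13}$.
\end{proof}

The third normal derivative of $h$ is estimated separately. Since $\dt h=v_3$ and $\dv v=0$, the function $f=\partial_3h$ solves
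\begin{equation}\label{feq}
\dt f+u_\ast\cdot\na f=-(1+f)\dv_\ast u_\ast .
\end{equation}
Lemmas \ref{prod} and \ref{transport} give
\begin{equation}\label{fest}
\frac d{dt}\|f\|_{2,n-1}\ls\|\nabla u\|_{L^\infty,3}\|f\|_{2,n-1}+\|u\|_{2,3}\|f\|_{1,n-1}^{1/2}\|f\|_{2,n-1}^{1/2}+(1+\|f\|_{2,3})\|u\|_{2,n}.
\end{equation}
Note also that $\|h\|_{3,n-1}\ls\|h\|_{2,n}+\|f\|_{2,n-1}$.

\subsection{Local well-posedness}
The high norms will grow in time, so the local theory must require smallness only at a low level. Put
\[
\eps_s=\|h_0\|_{2,s}+\|u_0\|_{1,s},\qquad \|u\|_{X^s}=\|W_s(u)\|_{L^2(0,1)} .
\]
The norm of $X^s$ controls that of $C([0,1];H^{1,s})$.

\begin{proposition}\label{local}
There is $\eps_\ast>0$ such that the following holds. Let $h_0\in H^{2,n}\cap H^{3,n-1}$ be clamped. Let $u_0\in H^{1,n}$ vanish on $\Sigma_b$ and satisfy $\dv_\cA u_0=0$. If $\eps_4\le\eps_\ast$, there is a unique solution on $[0,1]$, and
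\[
\|u\|_{X^s}+\sup_{[0,1]}\|h\|_{2,s}\ls\eps_s\qquad(s=4,n).
\]
If moreover $\eps\le\eps_\ast$, with $\eps$ as in Theorem \ref{main}, then $\sup_{[0,1]}\|h\|_{3,n-1}\ls\eps$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of $\bar u$ that vanish on $\Sigma_b$, equal $u_0$ at $t=0$, and satisfy $\|\bar u\|_{X^s}\le M\eps_s$ for $s=4,n$. For a large constant $M$ it is nonempty, as one sees by solving a heat equation. It is complete in the norm of $X^3$.

Given $\bar u\in\mathcal B$, solve $\dt\bar h+\bar u_\ast\cdot\na\bar h=\bar u_3$ with $\bar h(0)=h_0$. Lemma \ref{transport}, used first with $s=4$ and then with $s=n$, gives $\sup\|\bar h\|_{2,s}\ls M\eps_s$. Form $R,G^1,G^2$ from $(\bar h,\bar u)$. By Lemma \ref{nl},
\[
\|Z_s\|_{L^2(0,1)}\ls M^2\eps_4\eps_s .
\]
Now solve \eqref{pert} as a linear system with these data. Its velocity is $u=u^{(1)}+u^{(2)}$, where $u^{(1)}$ solves \eqref{inh} and $(h,u^{(2)})$ solves \eqref{lin} with $w=u^{(1)}_3-R_3$. Lemma \ref{maxreg} and \eqref{volt} give
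\[
\|u\|_{X^s}\le C\eps_s+CM^2\eps_4\eps_s .
\]
So $\bar u\mapsto u$ maps $\mathcal B$ into itself, if $M$ is large and then $\eps_\ast$ is small.

For two elements of $\mathcal B$, the difference of the heights solves a transport equation with source $(\bar u^1-\bar u^2)_3-(\bar u^1-\bar u^2)_\ast\cdot\na\bar h^2$. Since $\bar h^2$ is bounded in $H^{2,4}$,
\[
\sup_{[0,1]}\big(\|\bar h^1-\bar h^2\|_{2,3}+\|\dt(\bar h^1-\bar h^2)\|_{1,3}\big)\ls\|\bar u^1-\bar u^2\|_{X^3}.
\]
The nonlinear terms are at least quadratic. The product estimates in Lemma \ref{nl} therefore bound the $L^2(0,1)$ norm of $Z_3$, for the difference of the data, by $CM\eps_4\|\bar u^1-\bar u^2\|_{X^3}$. So the map is a contraction in $X^3$.

At the fixed point $h$ and $\bar h$ have the same initial value and the same time derivative. Hence they coincide, and \eqref{pert} holds. The assertions about $H^{3,n-1}$ follow from Lemma \ref{transport} applied to \eqref{feq}, and from \eqref{fest}.

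Any other solution with the same data satisfies the level $4$ bounds on a short interval. The difference estimate applies there after extending the differences by zero to negative times. Continuation gives uniqueness.
\end{proof}

\subsection{Global well-posedness and decay}

\subsubsection{Notation and definitions}
The low tier is
\[
\cL(T)=\sup_{[0,T]}\jt^{5/8}\|h\|_{0,4}+\sup_{[0,T]}\jt^{-1/8}\|h\|_{3,4}+\big[\|u\|_{1,4}\big]_{9/8}+[W_4]_{7/8}.
\]
In the next two propositions we consider a solution on $[0,T]$, $T\ge1$, with data as in Theorem \ref{main}. We assume that
\begin{equation}\label{boot}
\eps\le\delta,\qquad \cL(T)\le\delta,
\end{equation}
where $\delta>0$ is sufficiently small.

Interpolation and Lemma \ref{prod} give, for $0\le j\le3$,
\begin{equation}\label{rates}
\|h\|_{j,4}\ls\delta\jt^{(2j-5)/8},\qquad \|h\|_{L^\infty,4}\ls\delta\jt^{-1/2},\qquad \|\nabla h\|_{L^\infty,4}\ls\delta\jt^{-1/4}.
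\end{equation}
The norm $\|u(t)\|_{1,4}$ is controlled by the $L^2$ norm of $W_4$ on a unit interval containing $t$. Also $\|\nabla u\|_{L^\infty,4}\ls\|u\|_{1,4}^{1/2}\|u\|_{2,4}^{1/2}$. Hence
\begin{equation}\label{rates2}
\|u\|_{1,4}\ls\delta\jt^{-3/8},\qquad [\ell]_1\ls\delta,\qquad\text{where }\ \ell:=\|\nabla u\|_{L^\infty,4}+\jt^{-1/8}W_4 .
\end{equation}
Let $\kappa=\delta\jt^{-1}+\delta^{-1}\jt\ell^2$. Then $\ell\le\kappa$, and by Lemma \ref{time},
\begin{equation}\label{kappa}
\int_0^t\kappa\ls\delta\log(2+t).
\end{equation}

Finally, let $U=U[h]$ and $u'=u-U$. By \eqref{pert},
\begin{equation}\label{uprime}
u'\text{ solves \eqref{inh} with data }(G^1-\varrho\dt U,\ R,\ G^2),\qquad \|\dt U\|_{1,s}\ls\|\dt h\|_{1,s}.
\end{equation}
The inequality follows from $\dt U=U[\dt h]$ and \eqref{U1}.

\subsubsection{The high tier}

\begin{proposition}\label{high}
Under \eqref{boot},
\[
\|h\|_{0,n}\ls\delta\jt^{1/16},\qquad \|h\|_{3,n-1}\ls\delta\jt^{3/2},\qquad [W_n]_{-1/16}\ls\delta .
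\]
\end{proposition}

\begin{proof}
Put $N=n+1$ and
\[
\cE=\fp(\Lambda^Nh),\qquad \cY=\cE+\jt^{-1}\|h\|_{2,n}^2,\qquad \cD=\|U\|_{1,N}^2+W_n(u')^2 .
\]
Then $\|u\|_{1,N}^2\ls\cD$. By \eqref{vert} applied to $U$, also $\|u_3\|_{2,n}^2\ls\cD$.

\emph{Step 1. The nonlinear terms.} We have $\|h\|_{2,n}\le\jt^{1/2}\cY^{1/2}$ and
\[
\|\nabla h\|_{L^\infty,n}\ls\|h\|_{0,n}^{1/4}\|h\|_{2,n}^{3/4}\ls\jt^{3/8}\cY^{1/2}.
\]
Also $\jt^{-1/8}\|\nabla u\|_{L^\infty,n}\ls\|u\|_{1,n}+\jt^{-1/4}\|u\|_{2,n}$. Inserting these bounds and \eqref{rates}--\eqref{rates2} into \eqref{Q} gives
\[
Q_n\ls\delta\big(\|u\|_{1,n}+\jt^{-1/4}\|u\|_{2,n}+\|\dt u\|_{0,n}\big)+\jt^{1/2}\ell\,\cY^{1/2}.
\]
The norm $\|u\|_{2,n}$ is not controlled by $\cD$. However, \eqref{U2}, \eqref{uprime} and \eqref{nl1} give
\begin{equation}\label{u2n}
\|u\|_{2,n}\ls\cD^{1/2}+\cD^{1/4}\cE^{1/4},\qquad \|\dt u\|_{0,n}\ls\cD^{1/2}+Q_n .
\end{equation}
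By Young's inequality, $\jt^{-1/4}\|u\|_{2,n}\ls\cD^{1/2}+\jt^{-1/2}\cE^{1/2}$. After absorbing $\delta Q_n$ we obtain
\begin{equation}\label{Qn}
Q_n^2\ls\delta^2\cD+\delta\kappa\cY .
\end{equation}

\emph{Step 2. The energy.} Apply $\Lambda^N$ to $\dt h+u_\ast\cdot\na h=U_3+u_3'$ and pair the result with $\Lambda^Nh$ in $\fp$. By \eqref{Udef}, the term $U_3$ contributes $-\fa(\Lambda^NU)$.

On $\Sigma_b$ we have $u'=0$, and $\dv u'=\dv R=0$ by \eqref{divR}. So $u_3'$ minus its horizontal mean is clamped. The mean does not contribute, because $h$ is clamped. By \eqref{U1}, the term $u_3'$ thus contributes at most $C\|U\|_{1,N}\|u'\|_{2,n}$.

In the transport term we commute $\Lambda^N$ and integrate by parts on each horizontal plane, including $\Sigma$. By Lemma \ref{prod} and \eqref{rates}, its contribution is
\[
\ls\|u\|_{L^\infty,3}\,\cE+\|h\|_{L^\infty,3}\|u\|_{L^\infty,N}\,\cE^{1/2}\ls\ell\cE+\delta\jt^{-1/2}\cD^{1/2}\cE^{1/2}.
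\]
Therefore, for some $c>0$,
\begin{equation}\label{En}
\frac{d\cE}{dt}+c\|U\|_{1,N}^2\ls W_n(u')^2+\delta\cD+\kappa\cY .
\end{equation}

\emph{Step 3. The remaining parts of $\cY$ and $\cD$.} By \eqref{nl1}, $\frac d{dt}\|h\|_{2,n}\ls\cD^{1/2}+Q_n$. Differentiating the weight $\jt^{-1}$ produces the term $-\jt^{-2}\|h\|_{2,n}^2$, so Young's inequality gives
\begin{equation}\label{Fn}
\frac d{dt}\big(\jt^{-1}\|h\|_{2,n}^2\big)\ls\cD+Q_n^2 .
\end{equation}
For $t\ge1$, Lemma \ref{maxreg}, \eqref{uprime} and \eqref{nl1} give
\begin{equation}\label{Dn}
\int_0^tW_n(u')^2\ls\delta^2+\int_0^t\big(Q_n^2+\|u\|_{1,n}^2\big).
\end{equation}

\emph{Step 4. Gronwall's inequality.} Insert \eqref{Dn} into the integral of \eqref{En}, and the result into the integral of \eqref{Fn}. With \eqref{Qn}, this yields
\[
\cY(t)+\int_0^t\cD\ls\delta^2+\int_0^t\big(\delta\cD+\kappa\cY+\|u\|_{1,n}^2\big).
\]
For $t\le1$ the same inequality follows from Proposition \ref{local}. For any $\theta>0$ we have $\|u\|_{1,n}^2\le\theta\|u\|_{1,N}^2+C(\theta)\|u\|_1^2$, and $\int_0^T\|u\|_1^2\ls\delta^2$ by \eqref{boot}. So the terms containing $\cD$ and $u$ on the right can be removed. By \eqref{kappa}, for small $\delta$,
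\[
\cY(t)+\int_0^t(\cD+\kappa\cY)\ls\delta^2\jt^{C\delta}\le\delta^2\jt^{1/8}.
\]
Thus $\|h\|_{0,n}\ls\delta\jt^{1/16}$ and $\|h\|_{2,n}\ls\delta\jt^{9/16}$. By \eqref{u2n} and \eqref{Qn}, $\int_0^tW_n^2\ls\delta^2\jt^{9/8}$, which is the stated bound on $W_n$.

\emph{Step 5. The third normal derivative.} By \eqref{fest} and \eqref{rates}--\eqref{rates2}, $f=\partial_3h$ satisfies
\[
\frac d{dt}\|f\|_{2,n-1}\ls\ell\,\|f\|_{2,n-1}+\jt^{1/4}\ell\,\|h\|_{2,n}+\jt^{1/8}W_n .
\]
The integral of the last two terms over $[0,t]$ is $\ls\delta\jt^{19/16}$. The Gronwall factor is $\ls\jt^{C\delta}\le\jt^{1/8}$. This proves the bound on $\|h\|_{3,n-1}$.
\end{proof}

\subsubsection{The low tier}

\begin{proposition}\label{low}
Under \eqref{boot}, put $\beta=\eps+\delta^2$. Then $\cL(T)\ls\beta$, and
\begin{equation}\label{extra}
|\eta|_4+\|u\|_{0,4}\ls\beta\jt^{-5/8}.
\end{equation}
\end{proposition}

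\begin{proof}
\emph{Step 1. Interpolation between the tiers.} By Proposition \ref{high}, each of the four bounds in $\cL(T)\le\delta$ holds at horizontal level $n-1$, up to a constant, with a loss of at most $\jt^{3/2}$. Since
\[
\frac32\cdot\frac{13-4}{(n-1)-4}\le\frac1{40},
\]
they hold at level $13$ with a loss of at most $\jt^{1/40}$. The same is then true of \eqref{rates} and \eqref{rates2}. In particular $\|h\|_{2,13}\ls\delta$.

Each product in Lemma \ref{nl} has one factor that is bounded pointwise in time and one that is bounded in a norm $[\cdot]_r$. Before the loss, their decay exponents add up as follows:
\[
\begin{array}{lll}
\text{in }Q_{13}: & \tfrac14+\tfrac78,\quad \tfrac18+1,\quad \tfrac38+\tfrac98, &\text{at least }\tfrac98;\\[3pt]
\text{in the first term of \eqref{nl2}}: & -\tfrac18+\tfrac98, &\text{equal to }1;\\[3pt]
\text{in \eqref{nl3}}: & \tfrac38+\tfrac78,\quad \tfrac18+\tfrac98,\quad \tfrac38+\tfrac98, &\text{at least }\tfrac54 .
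\end{array}
\]
Subtracting $2/40$ from each, we obtain
\begin{equation}\label{src}
[Z_{13}]_{43/40}+\big[\|R\|_{2,13}\big]_{19/20}+[Z^\flat]_{6/5}\ls\delta^2 .
\end{equation}

\emph{Step 2. Averaged decay.} Let $u^{(1)}$ solve \eqref{inh}, and put $v^{(1)}=u^{(1)}-R\in V$ and $u^{(2)}=u-u^{(1)}$. Then $(h,u^{(2)})$ solves \eqref{lin} with the clamped source $w=v_3^{(1)}$. Lemma \ref{maxreg} and \eqref{src} give
\[
\big[\|v^{(1)}\|_{1,13}\big]_{43/40}+\big[\|v^{(1)}\|_{2,13}\big]_{19/20}\ls\beta .
\]
By \eqref{vert}, the function $\mathcal M=\|w\|_{2,12}^{1/2}\|w\|_{3,12}^{1/2}$ then satisfies $[\mathcal M]_{81/80}\ls\beta$.

Let $E=\fm(\Lambda^6v)+\fp(\Lambda^6h)$. Since $v=u^{(2)}+v^{(1)}$, formula \eqref{duh} and Proposition \ref{lindec} give
\[
E(t)^{1/2}\ls\eps\jt^{-5/8}+\int_0^t\langle t-s\rangle^{-5/8}\mathcal M(s)\,ds+\|v^{(1)}(t)\|_{0,6}.
\]
As $81/80>1$, Lemma \ref{time} yields
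\begin{equation}\label{avg}
[E^{1/2}]_{5/8}\ls\beta .
\end{equation}

\emph{Step 3. Pointwise decay and dissipation.} Test \eqref{pert} with $\varphi\in V$ and substitute $u=v+R$. This gives
\[
\fm(\dt v,\varphi)+\fa(v,\varphi)+\fp(h,\varphi_3)=F(\varphi),
\]
where
\[
F(\varphi)=\int_\Omega G^1\cdot\varphi-\int_\Sigma G^2\cdot\varphi-\fm(\dt R,\varphi)-\fa(R,\varphi).
\]
Since $\|\varphi\|_{L^\infty,0}\ls\|\varphi\|_1$, we have $|F(\Lambda^{12}\varphi)|\ls Z^\flat\|\varphi\|_{1,6}$. Taking $\varphi=\Lambda^{12}v$ and using $\dt h=v_3$, we find
\[
\tfrac12E'+\fa(\Lambda^6v)\ls Z^\flat\|v\|_{1,6}.
\]
Next take $\varphi=\Lambda^{12}U$. By \eqref{Udef} and $\|\dt U\|_{1,6}\ls\|v\|_{1,6}$,
\[
-\frac d{dt}\fm(\Lambda^6v,\Lambda^6U)+\fa(\Lambda^6U)\ls\|v\|_{1,6}^2+(\|v\|_{1,6}+Z^\flat)\|U\|_{1,6}.
\]
For a large constant $M$, the quantity $\tilde E=ME-\fm(\Lambda^6v,\Lambda^6U)$ is comparable to $E$, by \eqref{U1}. It satisfies
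\[
\tilde E'+c\big(\|v\|_{1,6}^2+\|U\|_{1,6}^2\big)\ls(Z^\flat)^2 .
\]
Multiply by $\jt^2$ and integrate. By \eqref{avg}, \eqref{src} and $6/5\ge9/8$,
\[
\jt^2E(t)+\int_0^t\langle s\rangle^2\big(\|v\|_{1,6}^2+\|U\|_{1,6}^2\big)\ls\eps^2+\int_0^t\big(\langle s\rangle E+\langle s\rangle^2(Z^\flat)^2\big)\ls\beta^2\jt^{3/4}.
\]
Since $\|u\|_{1,6}\le\|v\|_{1,6}+Z^\flat$, we conclude that
\begin{equation}\label{pt}
E^{1/2}\ls\beta\jt^{-5/8},\qquad \big[\|u\|_{1,6}+\|v\|_{1,6}+\|U\|_{1,6}\big]_{9/8}\ls\beta .
\end{equation}
This also gives \eqref{extra}, because $\|R\|_{0,4}\ls\delta\|u\|_{0,4}$.

\emph{Step 4. Normal derivatives.} Lemma \ref{maxreg}, \eqref{uprime}, \eqref{src} and \eqref{pt} give
\[
\big[W_6(u')+\|\dt U\|_{0,6}\big]_{43/40}\ls\beta .
\]
By \eqref{U2} and \eqref{pt}, $[\|U\|_{2,5}]_{7/8}\ls\beta$, since $\frac12(\frac98+\frac58)=\frac78$. Hence $[W_5]_{7/8}\ls\beta$.

Finally, $\dt h=v_3$, \eqref{vert} and \eqref{src} give
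\[
\|h(t)\|_{3,4}\ls\eps+\int_0^t\big(\|u\|_{2,5}+\|R\|_{2,5}\big)\ls\beta\jt^{1/8}.
\]
All four parts of $\cL(T)$ have now been estimated.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}
We may assume $\eps>0$. Proposition \ref{local} gives a solution on $[0,1]$ with $\cL(1)\le C_2\eps$. Let $C_3$ be the constant in the bound $\cL(T)\le C_3\beta$ of Proposition \ref{low}. Put
\[
\delta=M\eps,\qquad M=4\max(1,C_2,C_3).
\]
Choose $\eps_0$ so small that Propositions \ref{high} and \ref{low} apply and $\delta^2\le\eps$. Then, for $T\ge1$, the bound $\cL(T)\le\delta$ implies $\cL(T)\le\delta/2$.

By \eqref{rates} and \eqref{rates2}, the bound $\cL(T)\le\delta$ also implies $\|h(T)\|_{2,4}+\|u(T)\|_{1,4}\le\eps_\ast$, after decreasing $\eps_0$. Proposition \ref{local} then continues the solution to $[0,T+1]$, whatever the size of its high norms.

Since $\cL$ is continuous in $T$, the solution is global and $\cL(T)\le\delta$ for all $T$. The estimates \eqref{dec1} and \eqref{dec2} follow from this bound, \eqref{rates} and \eqref{extra}. Uniqueness follows from Proposition \ref{local}. \qed

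\subsection{Proof of Theorem \ref{sharp}}
Let $\Gamma(t)$ be the trace of $(\partial_3^2-\Delta_\ast)h$ on $\Sigma$. Since $\dt h=v_3$ and $\dv v=0$,
\[
\dt\Gamma=-\dv_\ast(\partial_3v_\ast+\na v_3).
\]
The horizontal part of the boundary condition in \eqref{pert} is $-\mu(\partial_3u_\ast+\na u_3)=G^2_\ast$. Hence
\[
\dt\Gamma=\dv_\ast\big(\mu^{-1}G^2_\ast+\partial_3R_\ast+\na R_3\big),\qquad
|\dt\Gamma|_0\ls Z^\flat+(Z^\flat)^{1/2}\|R\|_{2,13}^{1/2}.
\]
By \eqref{src} with $\delta=M\eps$, we have $[\,|\dt\Gamma|_0\,]_{43/40}\ls\eps^2$. So $\int_0^\infty|\dt\Gamma|_0\le C_4\eps^2$ for some constant $C_4$.

Take $C_1=2C_4$. Then $|\Gamma(t)|_0\ge\Gamma_0/2$ for all $t$. The trace inequality and interpolation give
\[
\Gamma_0\ls\|h\|_2^{1/2}\|h\|_3^{1/2}\ls\|h\|_0^{1/6}\|h\|_3^{5/6}.
\]
Inserting the upper bound for $\|h\|_3$ from Theorem \ref{main} gives the lower bound for $\|h\|_0$. Inserting the upper bound for $\|h\|_0$ gives the lower bound for $\|h\|_3$. \qed

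\appendix
\section{Analytic tools}\label{app}

\subsection{Products and commutators}

\begin{lemma}\label{prod}
We have $\|f\|_{L^\infty(\Omega)}\ls\|f\|_{L^\infty,2}$ and $\|f\|_{L^\infty,s}\ls\|f\|_{0,s}^{1/2}\|f\|_{1,s}^{1/2}$. For $s\ge1$ the following hold.
\begin{enumerate}
\item If $1/p=1/p_1+1/p_2=1/p_3+1/p_4$, then
\[
\|f_1f_2\|_{L^p,s}\ls\|f_1\|_{L^{p_1},s}\|f_2\|_{L^{p_2},2}+\|f_1\|_{L^{p_3},2}\|f_2\|_{L^{p_4},s}.
\]
\item If $B$ is analytic near $0$, $B(0)=0$, and $\|f\|_{L^\infty,2}$ is small, then $\|B(f)\|_{L^p,s}\ls\|f\|_{L^p,s}$.
\item We have
\[
\|[\Lambda^s,f_1]\na f_2\|_0\ls\|f_1\|_{L^\infty,3}\|f_2\|_{0,s}+\|f_1\|_{L^\infty,s}\|f_2\|_{0,3}.
\]
The same estimate holds on $\mathrm T^2$, with the norms of $H^3(\mathrm T^2)$ and $H^s(\mathrm T^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two bounds follow from $\sum_k\Lambda_k^{-4}<\infty$ and the one-dimensional Agmon inequality. For the rest, use H\"older's inequality in $x_3$ and Young's convolution inequality in $k$, together with
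\[
\Lambda_{k_1+\dots+k_m}^s\le m^s\sum_i\Lambda_{k_i}^s,\qquad |\Lambda_k^s-\Lambda_l^s|\,|l|\ls\Lambda_{k-l}\Lambda_l^s+\Lambda_{k-l}^s\Lambda_l .
\]
In (2), sum the resulting bounds over the power series of $B$.
\end{proof}

\subsection{Horizontal transport}

\begin{lemma}\label{transport}
Let $s\ge3$, let $u,F\in L^1(0,T;H^{2,s})$ with $u=0$ on $\Sigma_b$, and let $f(0)\in H^{2,s}$. Then $\dt f+u_\ast\cdot\na f=F$ has a unique solution $f\in C([0,T];H^{2,s})$, and
\begin{multline*}
\frac d{dt}\|f\|_{2,s}\ls\|F\|_{2,s}+\|\nabla f\|_{L^\infty,3}\|u\|_{2,s}+\|\nabla f\|_{L^\infty,s}\|u\|_{2,3}\\
+\|f\|_{2,3}\|\nabla u\|_{L^\infty,s}+\|f\|_{2,s}\|\nabla u\|_{L^\infty,3}.
\end{multline*}
The equation remains solvable in this class if a term $af$ with $a\in L^1(0,T;H^{2,s})$ is added. In both cases the solution is unique among $L^2$ solutions.
\end{lemma}

\begin{proof}
Apply $\Lambda^s\partial^\alpha$ with $|\alpha|\le2$. The term $u_\ast\cdot\na\Lambda^s\partial^\alpha f$ is handled by a horizontal integration by parts, and the commutator with $\Lambda^s$ by Lemma \ref{prod}(3). The remaining terms are $\nabla u_\ast\cdot\na\nabla f$, $\nabla^2u_\ast\cdot\na f$ and $\nabla u_\ast\cdot\na f$, to which Lemma \ref{prod}(1) applies. Existence and continuity in time follow from this estimate by the usual Friedrichs truncation in the horizontal frequencies. The term $af$ causes no difficulty because $H^{2,s}$ is an algebra. Uniqueness holds because $\nabla u\in L^1(0,T;L^\infty)$.
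\end{proof}

\subsection{Averaged decay in time}

\begin{lemma}\label{time}
Let all indices of the norms $[\cdot]$ be less than $3/2$, and let $0\le\theta\le1$.
\begin{enumerate}
\item $[\jt^{-r}]_r\ls1$, $\ [\jt^{-a}f]_{r+a}\ls[f]_r$, and $\ [f_1^\theta f_2^{1-\theta}]_{\theta r_1+(1-\theta)r_2}\le[f_1]_{r_1}^\theta[f_2]_{r_2}^{1-\theta}$.
\item $\int_0^tf\ls[f]_r$ if $r>1$, and $\int_0^tf\ls\jt^{1-r}[f]_r$ if $r<1$. Also $\int_0^t\langle s\rangle f^2\ls\log(2+t)[f]_1^2$.
\item If $r>1$, then $\big[\int_0^t\langle t-s\rangle^{-5/8}f(s)\,ds\big]_{5/8}\ls[f]_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_j=[2^j-1,2^{j+1}-1]\cap[0,T]$. Summing a geometric series shows that $[f]_r$ is comparable to $\sup_{j\ge0}2^{j(r-1/2)}\|f\|_{L^2(I_j)}$. Parts (1) and (2) follow from this and H\"older's inequality.

For (3), let $t\in I_j$. The part of the integral with $s\notin I_{j-1}\cup I_j$ is $\ls2^{-5j/8}\int_0^Tf$. By Young's inequality, the remaining part has $L^2(I_j)$ norm $\ls2^{3j/8}2^{j(1/2-r)}[f]_r\le2^{-j/8}[f]_r$.
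\end{proof}

\subsection{Two classical Stokes problems}
The following results are standard; see \cite{B1,T} and \cite[Appendix A.3]{WTK}.

\begin{lemma}\label{stokes}
Consider $-\mu\Delta u+\nabla q=f$ and $\dv u=0$ in $\Omega$, with $u=0$ on $\Sigma_b$.
\begin{enumerate}
\item With $S(q,u)e_3=\psi$ on $\Sigma$, there is a unique solution, and $\|u\|_2+\|q\|_1\ls\|f\|_0+|\psi|_{1/2}$. It coincides with the weak solution in $V$.
\item With $u=\psi$ on $\Sigma$ and $\int_\Sigma\psi_3=0$, there is a unique velocity $u$, and $\|u\|_r\ls\|f\|_{r-2}+|\psi|_{r-1/2}$ for $r=2,3$.
\end{enumerate}
\end{lemma}

\end{document}
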